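\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}_q}
\newcommand{\RM}{\mathrm{RM}}
\newcommand{\sw}{\mathrm{sw}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\e}{\mathrm{e}}

\begin{document}

\title{The Spanning Weight of Generalized Reed-Muller Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spanning weight of a linear code is the least $w$ such that its words of weight at most $w$ span it. For the dual of the $q$-ary Reed-Muller code of order $d$, this number governs how many queries a low-degree test needs. Over prime fields it equals the minimum distance. Over other fields, the upper bound of Ron-Zewi and Sudan exceeds the minimum distance by a factor exponential in $d$, and it has been open whether such a factor is necessary. We prove that it is necessary for every non-prime $q$. For $q=4$ we determine the spanning weight exactly when $d$ is odd, and within a factor $2$ when $d$ is even. We also improve the upper bound exponentially in every odd characteristic.
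\end{abstract}
\maketitle

\section{Introduction}

Let $p$ be a prime, let $d\ge 0$ be an integer, and write
$$
q=p^r,\qquad \kappa=q-q/p,\qquad d+1=m\kappa+\rho\quad\text{with } 0\le\rho<\kappa .
$$
The generalized Reed-Muller code $\RM(d,n)$ consists of the functions $\F^n\to\F$ given by polynomials of degree at most $d$. We assume that $n>m$. Denote by $\sw(d,n)$ the \emph{spanning weight} of the dual code, that is, the least $w$ such that $\RM(d,n)^\perp$ is spanned by words of weight at most $w$. Thus $\sw(d,n)$ measures how short the parity checks defining $\RM(d,n)$ can be made. The following is known.
\begin{itemize}
\item The minimum distance of $\RM(d,n)^\perp$ is $q^{(d+1)/(q-1)}$ up to a factor depending only on $q$ \cite{DGM}. It is a lower bound for $\sw(d,n)$.
\item Ding and Key \cite{DK} determined when this lower bound is attained. It always is if $q$ is prime. If $r\ge2$ and $n$ is large, it is attained only when $d<\kappa$.
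\item Kaufman and Ron \cite{KR} showed that checks supported on flats of dimension $\lceil (d+1)/\kappa\rceil$ suffice.
\item Ron-Zewi and Sudan \cite{RS} proved that
\begin{equation}\label{eq:RS}
\sw(d,n)\le 3q^4\,\bigl(2^{p-1}+p-1\bigr)^{(d+1)/(q(p-1))}\,q^{(d+1)/q},
\end{equation}
and gave a low-degree test with this number of queries. Minzer and Zheng \cite{MZ} later gave an optimal soundness analysis of their test.
\end{itemize}
Both \cite{RS} and \cite{MZ} compare their results with the minimum distance of the dual, and both leave a gap that is exponential in $d$. Ron-Zewi and Sudan single out the spanning weight as a natural source of stronger lower bounds and point out that it is poorly understood. We know of no earlier result showing that its ratio to the minimum distance is even unbounded for a fixed $q$.

In this paper we show that this ratio grows exponentially for every non-prime $q$. We first prove that there is a constant $\Lambda=\Lambda(q)$ such that
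$$
\sw(d,n)=\bigl(\Lambda^{1/(p-1)}\,q\bigr)^{(1+o(1))\,d/q}\qquad\text{as } d\to\infty .
$$
For $r\ge2$, the results listed above amount to
$$
q^{(p-1)/(q-1)}\le\Lambda\le 2^{p-1}+p-1 ,
$$
where the left-hand side is less than $2$. We replace these bounds by
\begin{equation}\label{eq:intro}
\max\Bigl\{2,\ \frac{p}{\e\ln q}\Bigr\}\le\Lambda<\e\, p ,\qquad\text{and}\qquad
\frac94\le\Lambda\le3-\frac3q\quad\text{if } p=2 .
\end{equation}
The last upper bound comes from the construction of \cite{RS}, counted exactly. The other three bounds are new. For $q=4$ the two bounds meet, and in fact
$$
\sw(2m-1,n)=3^m ,
$$
whereas the minimum distance is of order $4^{2m/3}\approx 2.52^m$. The lower bounds apply to all low-degree tests, including adaptive ones with two-sided error. We do not determine the exact value of $\Lambda(q)$ for non-prime $q\neq4$.

Our first step resembles the method by which Beelen, Ghorpade and H{\o}holdt \cite{BGH} showed that the duals of affine Grassmann codes are generated by their minimum-weight words. They describe a dual code through the pairing of reduced monomials with the full product. They then apply affine substitutions to a few light words and isolate the required monomials. For Reed-Muller codes, affine substitutions reduce the whole problem to a single monomial (Section~\ref{sec:critical}), for which Section~\ref{sec:upper} constructs light words. Most of the work lies in the lower bounds of Section~\ref{sec:lower}. There we make the substitution by a generic matrix and isolate monomials in the entries of that matrix. This step adapts the anisotropy argument that Papadakis and Petrotou \cite{PP} introduced for simplicial spheres; see \cite{KLS} for odd characteristic.

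\section{Preliminaries}
\label{sec:prelim}

A \emph{word} on $\F^n$ is a function $\mu:\F^n\to\F$. Its weight $\wt(\mu)$ is the size of its support. For a word or polynomial $f$, we put
$$
\langle\mu,f\rangle:=\sum_{P\in\F^n}\mu(P)f(P).
$$
We write $X^\alpha=X_1^{\alpha_1}\cdots X_n^{\alpha_n}$ and $|\alpha|=\sum_i\alpha_i$. A monomial is \emph{reduced} if all its exponents are less than $q$. The reduced monomials form a basis of the space of words, and those of degree at most $d$ form a basis of $\RM(d,n)$. By convention, $\RM(-1,n)=0$. We shall use two standard facts; see \cite{DGM} or \cite[Ch.~5]{AK}.

\begin{proposition}\label{pro:basics}
\begin{enumerate}
\item[{\rm (i)}] The sum of $X^\alpha$ over $\F^n$ is $(-1)^n$ if every $\alpha_i$ is a positive multiple of $q-1$, and is $0$ otherwise. In particular, among the monomials of degree at most $n(q-1)$, only the full product $(X_1\cdots X_n)^{q-1}$ has a nonzero sum.
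\item[{\rm (ii)}] Let $d+1=a(q-1)+b\le n(q-1)$ with $0\le b<q-1$. Then $\RM(d,n)^\perp$ has minimum distance $(b+1)q^a$.
\end{enumerate}
\end{proposition}

Two operations on words will occur. First, for words $\mu$ on $\F^n$ and $\mu'$ on $\F^{n'}$, let $(\mu\otimes\mu')(P,P'):=\mu(P)\mu'(P')$. Testing against monomials shows that
\begin{equation}\label{eq:tensor}
\RM(D-1,n)^\perp\otimes\RM(D'-1,n')^\perp\subseteq\RM(D+D'-1,n+n')^\perp .
\end{equation}
Second, let $L:\F^{n'}\to\F^n$ be an affine map, not necessarily injective. The \emph{image} of $\mu'$ under $L$ is the word $L_*\mu'$ whose value at $P$ is the sum of $\mu'$ over $L^{-1}(P)$. It satisfies
$$
\langle L_*\mu',f\rangle=\langle\mu',f\circ L\rangle\qquad\text{and}\qquad\wt(L_*\mu')\le\wt(\mu').
$$
Hence $L_*$ maps $\RM(d,n')^\perp$ into $\RM(d,n)^\perp$.

\section{Critical words}
\label{sec:critical}

For $m\ge0$, let
$$
\M_m:=(X_1\cdots X_m)^{\kappa}.
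$$
We call a word $\mu\in\RM(m\kappa-1,m)^\perp$ \emph{critical} if $\langle\mu,\M_m\rangle\ne0$. Such words exist because $\M_m$ is reduced of degree $m\kappa$. Denote by $w(m)$ the least weight of a critical word on $\F^m$.

By \eqref{eq:tensor}, a tensor product of critical words is critical, so $w(m+m')\le w(m)w(m')$. Fekete's lemma therefore allows us to define $\Lambda=\Lambda(q)$ by
\begin{equation}\label{eq:Lambda}
\Lambda\, q^{p-1}:=\lim_{m\to\infty}w(m)^{p/m}=\inf_{m\ge1}w(m)^{p/m}.
\end{equation}

The next result shows that $w(m)$ determines the spanning weight within a factor $q$. Its proof uses the extraction of monomials from an affine-invariant code \cite{KS} and their reduction to a canonical form \cite{KR,HSS,RS}. We include the argument because we need this precise version.

\begin{theorem}\label{thm:reduction}
Let $d+1=m\kappa+\rho$ with $0\le\rho<\kappa$, and let $n>m$. Then
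$$
w(m)\le\sw(d,n)\le(\rho+1)\,w(m).
$$
Moreover, every word of $\RM(d,n)^\perp$ that is not orthogonal to $\M_mX_{m+1}^\rho$ has weight at least $w(m)$.
\end{theorem}

\begin{proof}
Suppose that $\mu\in\RM(d,n)^\perp$ is not orthogonal to $\M_mX_{m+1}^\rho$. Let $\mu'$ be the image of the word $\mu X_{m+1}^\rho$ under the projection onto the first $m$ coordinates. Then $\langle\mu',g\rangle=\langle\mu,gX_{m+1}^\rho\rangle$ for all $g\in\F[X_1,\dots,X_m]$. So $\mu'$ is critical, and $\wt(\mu)\ge w(m)$. Since $\M_mX_{m+1}^\rho\notin\RM(d,n)$, every spanning set of the dual contains such a word $\mu$. This proves the lower bound and the last assertion.

For the upper bound, fix a critical word $\mu$ of weight $w(m)$. Let $N$ be the set of words of weight at most $\rho+1$ in $\RM(\rho-1,1)^\perp$. By Lagrange interpolation on $\rho$ fixed points of $\F$, the set $N$ spans $\RM(\rho-1,1)^\perp$. For any $k$, let $\CC_k$ be the space of words $f$ on $\F^k$ such that
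\begin{equation}\label{eq:checks}
\langle\mu\otimes\nu,\,f\circ L\rangle=0\quad\text{for all }\nu\in N\text{ and all affine } L:\F^{m+1}\to\F^k .
\end{equation}
By \eqref{eq:tensor}, each of these conditions is orthogonality to a word of $\RM(d,k)^\perp$ of weight at most $(\rho+1)w(m)$. It is thus enough to prove that $\CC_n\subseteq\RM(d,n)$.

The family $\CC$ of all the spaces $\CC_k$ is closed under affine substitutions. Suppose a reduced polynomial $f=\sum c_\alpha X^\alpha$ lies in $\CC$. Then so does $\sum c_\alpha\lambda^\alpha X^\alpha$ for every $\lambda\in\F^k$. The functions $\lambda\mapsto\lambda^\alpha$ are linearly independent, so every monomial occurring in $f$ lies in $\CC$.

Assume, then, that $\CC$ contains a reduced monomial $X^\alpha$ with $|\alpha|>d$. Write $\alpha_i=\sum_s\alpha_{is}p^s$ in base $p$, and substitute for $X_i$ the sum of new variables $Y_{isj}$, where $0\le s<r$ and $1\le j\le\alpha_{is}$. The result is a reduced polynomial. By Lucas' theorem, the coefficient of $\prod_{i,s,j}Y_{isj}^{p^s}$ in it is $\prod_{i,s}\alpha_{is}!$, which is nonzero in $\F$. So $\CC$ contains a monomial of degree greater than $d$ whose exponents all belong to $\{1,p,\dots,q/p\}$.

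Setting variables equal to $1$, one at a time, we may assume that its degree lies between $d+1$ and $d+q/p$. Whenever $p$ variables have the same exponent $p^s<q/p$, we identify them. When this is no longer possible, the exponents below $q/p$ add up to less than $q/p$. Hence at least $m(p-1)$ variables have exponent $q/p$. Identify $p-1$ of these with each of $X_1,\dots,X_m$, and identify all the remaining variables with $X_{m+1}$. We find that
$$
\M_mX_{m+1}^{\rho'}\in\CC_{m+1}\qquad\text{with}\quad\rho\le\rho'<\rho+q/p<q .
$$
But $X^{\rho'}\notin\RM(\rho-1,1)$, so $\langle\nu,X^{\rho'}\rangle\ne0$ for some $\nu\in N$. This contradicts \eqref{eq:checks} with $L$ the identity.
\end{proof}

\begin{corollary}\label{cor:test}
Let $d,m,\rho,n$ be as in Theorem~\ref{thm:reduction}, let $f=\M_mX_{m+1}^\rho$, and let $g$ be uniformly random in $\RM(d,n)$. An algorithm that makes fewer than $w(m)$ queries, possibly adaptive and randomized, accepts $g$ and $g+f$ with the same probability.
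\end{corollary}

\begin{proof}
Let $S\subseteq\F^n$ have fewer than $w(m)$ points. By Theorem~\ref{thm:reduction}, $f$ is orthogonal to all the words of $\RM(d,n)^\perp$ supported in $S$. So $f$ agrees on $S$ with a codeword, and the restrictions of $g$ and $g+f$ to $S$ have the same distribution. Consequently, every sequence of queries and answers has the same probability in the two cases.
\end{proof}

\begin{remark}\label{rem:test}
Every word $g+f$ above is at relative distance at least $q^{-\lceil(d+1)/(q-1)\rceil}$ from $\RM(d,n)$, whatever $n$ is. So every low-degree test needs $w(m)$ queries.

Conversely, Kaufman and Sudan \cite{KS} proved the following. Suppose a code consists of the words $f$ such that, for every affine map $L$, the values of $f\circ L$ at $k$ fixed points satisfy a fixed system of homogeneous linear equations. Then checking this for a random $L$ rejects a word at relative distance $\delta$ from the code with probability $\Omega(\delta/k^2)$. By \eqref{eq:checks}, this applies to $\RM(d,n)$ with $k=q\,w(m)$. Hence all our estimates are also estimates for the query complexity considered in \cite{RS}.
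\end{remark}

\section{Upper bounds}
\label{sec:upper}

Critical words are easy to recognize when they are written as polynomials.

\begin{lemma}\label{lem:poly}
Let $g\in\F[X_1,\dots,X_m]$ have degree $m(q/p-1)$, and suppose that $(X_1\cdots X_m)^{q/p-1}$ occurs in $g$. Then the word defined by $g$ is critical.
\end{lemma}

\begin{proof}
If $|\alpha|<m\kappa$, then $gX^\alpha$ has degree less than $m(q-1)$. On the other hand, $g\M_m$ has degree $m(q-1)$, and the full product occurs in it. Now apply Proposition~\ref{pro:basics}~(i).
\end{proof}

For example, a product of $q/p-1$ distinct monic linear factors in one variable gives
\begin{equation}\label{eq:w1}
w(1)\le\kappa+1 .
\end{equation}
In general, we obtain lighter words from the divided differences of $(t^q-t)^c$.

\begin{theorem}\label{thm:upper}
For every positive integer $c$,
$$
w(cp)\le\binom{cp+1}{c+1}\,q^{c(p-1)} .
$$
If $p=2$ and $q\ge4$, then $w(2)\le3(q-1)$.
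\end{theorem}

\begin{proof}
Put $m=cp$, and let $g\in\F[X_1,\dots,X_m]$ be the coefficient of $t^{-1}$ in the expansion of
$$
\frac{(t^q-t)^c}{t\,(t-X_1)\cdots(t-X_m)}
$$
in descending powers of $t$. Let $h_k$ denote the sum of all the monomials of degree $k$ in $X_1,\dots,X_m$, with $h_k=0$ for $k<0$. The reciprocal of the denominator is $\sum_kh_kt^{-m-1-k}$. Writing $(t^q-t)^c=\sum_jb_jt^j$, we obtain $g=\sum_jb_jh_{j-m}$. The leading form of $g$ is therefore $h_{cq-m}$, and $cq-m=m(q/p-1)$. By Lemma~\ref{lem:poly}, the word defined by $g$ is critical.

Let $P\in\F^m$, and suppose that no value occurs more than $c$ times in the list $0,P_1,\dots,P_m$. Then $t(t-P_1)\cdots(t-P_m)$ divides $(t^q-t)^c$, so $g(P)=0$. Thus $g$ is supported on the points at which some $c+1$ entries of this list coincide. These points form a union of $\binom{m+1}{c+1}$ subspaces of dimension $m-c$, which gives the first assertion.

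If $p=2$, $c=1$ and $q\ge4$, the subspaces are three lines through the origin, and $g=h_{q-2}$ vanishes at the origin. This gives the second assertion.
\end{proof}

\begin{remark}\label{rem:compare}
For $p=2$ and $c=1$, the polynomial $g$ is the one used in \cite{RS}. For $p=3$, the choice $c=2$ gives $\Lambda\le\sqrt{35}<6$. For $p\ge5$, the choice $c=1$ already gives $\Lambda\le\binom{p+1}{2}<2^{p-1}+p-1$. So Theorem~\ref{thm:upper} improves \eqref{eq:RS} by a factor exponential in $d$ for every odd $p$.
\end{remark}

\section{Lower bounds}
\label{sec:lower}

From now on we assume that $r\ge2$. The argument is spread over three subsections. The first attaches to a critical word a sequence of graded algebras $A_q,A_{q/p},\dots,A_p$. The dimension of $A_q$ bounds the weight from below, while $A_p$ is known explicitly. The second subsection transfers linear independence from each algebra to the one before it. The third counts the independent elements obtained in this way and concludes with the main result.

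\subsection{The algebras of a critical word}
\label{subsec1}

Fix a critical word $\mu$ on $\F^m$. Let $\bigl(t_{ik}\bigr)$ be an $m\times m$ matrix of independent indeterminates, and put
$$
K:=\F(t_{ik}:1\le i,k\le m)\qquad\text{and}\qquad K[X]:=K[X_1,\dots,X_m].
$$
For $Q\in\{p,p^2,\dots,q\}$, let $D_Q:=m(Q-Q/p)$. Define a $K$-linear map $T_Q:K[X]\to K$ by
$$
T_Q(X^\alpha):=\begin{cases}\bigl\langle\mu,X^{(q/Q)\alpha}\bigr\rangle^{Q/q}&\text{if }|\alpha|=D_Q,\\ 0&\text{otherwise,}\end{cases}
$$
where the exponent $Q/q$ stands for the unique $(q/Q)^{\rm th}$ root in $\F$. Since raising to the $p^{\rm th}$ power is additive, we have
\begin{equation}\label{eq:frob}
T_Q(f^p)=T_{Q/p}(f)^p\qquad\text{for all } f\in K[X]\text{ and } Q\ge p^2 .
\end{equation}
Finally, let
$$
A_Q:=K[X]\big/\{u\in K[X]:T_Q(uh)=0\text{ for all }h\in K[X]\}.
$$
This is a graded $K$-algebra, and it vanishes in degrees above $D_Q$. Part (iii) of the next lemma is the classical apolarity bound (cf.\ \cite{IK}).

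\begin{lemma}\label{lem:algebras}
\begin{enumerate}
\item[{\rm (i)}] $X_i^Q=0$ in $A_Q$ for $1\le i\le m$.
\item[{\rm (ii)}] $A_p=K[X]/(X_1^p,\dots,X_m^p)$.
\item[{\rm (iii)}] $\wt(\mu)\ge\dim_KA_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose $|\alpha|=D_Q$ and $\alpha_i\ge Q$. Then $X^{(q/Q)\alpha}$ has degree $m\kappa$ and is not reduced. It defines the same function as a monomial of smaller degree, and so is orthogonal to $\mu$.

(ii) Let $u\ne0$ be a homogeneous combination of monomials with exponents less than $p$, and let $cX^\alpha$ be one of its terms. Modulo the $X_i^p$, the product of $u$ and $\prod_iX_i^{p-1-\alpha_i}$ is $c\,(X_1\cdots X_m)^{p-1}$. Now $T_p$ does not vanish on this monomial, because $\langle\mu,\M_m\rangle\ne0$. So $u\ne0$ in $A_p$.

(iii) Choose monomials that form a basis of $A_q$. We claim that they are linearly independent over $\F$ as functions on the support of $\mu$. Otherwise, some nontrivial combination $f$ of them vanishes there. Let $u$ be the leading form of $f$. For every monomial $h$ of degree $D_q-\deg u$, we have
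$$
T_q(uh)=\langle\mu,uh\rangle=\langle\mu,fh\rangle=0,
$$
since $\mu$ is orthogonal to all polynomials of degree less than $D_q$. Hence $u=0$ in $A_q$, which contradicts the choice of the monomials.
\end{proof}

Nilpotent elements let us multiply the size of an independent set.

\begin{lemma}\label{lem:free}
Let $z_1,\dots,z_a$ be elements of a commutative $K$-algebra with $z_i^N=0$ for all $i$. Suppose that the elements $(z_1\cdots z_a)^{N-1}u_l$, for $l$ in some index set, are linearly independent. Then the elements $z^\alpha u_l$, with $0\le\alpha_i<N$ for all $i$, are linearly independent.
\end{lemma}

\begin{proof}
In a nontrivial relation, choose $\alpha$ with $|\alpha|$ least among the exponents that occur. Multiply the relation by $\prod_iz_i^{N-1-\alpha_i}$. Any other exponent $\beta$ that occurs has $\beta_i>\alpha_i$ for some $i$, so its terms vanish. What remains is a nontrivial relation among the $(z_1\cdots z_a)^{N-1}u_l$.
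\end{proof}

\subsection{Descent}
\label{subsec2}

Fix $\sigma\in\{1,p\}$, and consider the generic forms
$$
\xi_i:=\sum_{k=1}^mt_{ik}X_k^\sigma\quad(1\le i\le m),\qquad\text{and put}\qquad\Xi_a:=\xi_1\cdots\xi_a .
$$
By Lemma~\ref{lem:algebras}~(i), we have $\xi_i^{Q/\sigma}=0$ in $A_Q$. The following lemma is the key step.

\begin{lemma}\label{lem:descent}
Let $Q\ge p^2$ and $0\le a\le m$. Let $u\in K[X]$ be homogeneous of degree $k$, where
\begin{equation}\label{eq:room}
pk\le D_Q-a(Q-\sigma).
\end{equation}
If $\Xi_a^{Q/\sigma-1}u=0$ in $A_Q$, then $\Xi_a^{Q/(p\sigma)-1}u=0$ in $A_{Q/p}$.
\end{lemma}

\begin{proof}
Put $v:=\Xi_a^{Q/(p\sigma)-1}u$. The polynomial $\Xi_a^{p-1}v^p=\Xi_a^{Q/\sigma-1}u^p$ is zero in $A_Q$. So for every monomial $h$ in $X_1,\dots,X_m$,
\begin{equation}\label{eq:zero}
T_Q\bigl(\Xi_a^{p-1}\,h\,v^p\bigr)=0 .
\end{equation}
By the multinomial theorem,
$$
\Xi_a^{p-1}=\sum_\Gamma c_\Gamma\,t^\Gamma X^{\sigma\gamma(\Gamma)} .
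$$
Here $\Gamma$ runs over the $a\times m$ matrices of nonnegative integers with all row sums equal to $p-1$, the vector of column sums of $\Gamma$ is $\gamma(\Gamma)$, and $t^\Gamma=\prod_{i,j}t_{ij}^{\Gamma_{ij}}$. Each $c_\Gamma$ is a product of multinomial coefficients of order $p-1$, and so is nonzero in $\F$.

The coefficients of $v^p$ belong to the subfield $K^p$ of $p^{\rm th}$ powers, and $T_Q$ maps monomials into $\F\subseteq K^p$. Hence $T_Q(X^{\sigma\gamma}hv^p)\in K^p$ for every $\gamma$. On the other hand, the monomials $t^\Gamma$ are distinct and have all their exponents less than $p$, so they are linearly independent over $K^p$. Therefore \eqref{eq:zero} holds term by term. Every vector $\gamma$ of nonnegative integers with $|\gamma|=a(p-1)$ is of the form $\gamma(\Gamma)$, and we conclude that
\begin{equation}\label{eq:termwise}
T_Q\bigl(X^{\sigma\gamma}h\,v^p\bigr)=0\qquad\text{whenever }|\gamma|=a(p-1).
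\end{equation}

Now let $g$ be any monomial of degree $D_{Q/p}-\deg v$. By \eqref{eq:room},
$$
\deg g^p=D_Q-a(Q-p\sigma)-pk\ge a\sigma(p-1).
$$
All the exponents in $g^p$ are divisible by $\sigma$. It follows that $g^p=X^{\sigma\gamma}h$ for some $\gamma$ with $|\gamma|=a(p-1)$ and some monomial $h$. From \eqref{eq:frob} and \eqref{eq:termwise} we obtain
$$
T_{Q/p}(gv)^p=T_Q(g^pv^p)=0 .
$$
Since $g$ was arbitrary, $v=0$ in $A_{Q/p}$.
\end{proof}

We shall apply Lemma~\ref{lem:descent} to linear combinations of forms $u_l$ of a common degree $k$ satisfying \eqref{eq:room}. It then says that if the $\Xi_a^{Q/(p\sigma)-1}u_l$ are linearly independent in $A_{Q/p}$, then the $\Xi_a^{Q/\sigma-1}u_l$ are linearly independent in $A_Q$.

\subsection{Counting}
\label{subsec3}

We first take $\sigma=1$, which gives a bound in every characteristic.

\begin{proposition}\label{pro:general}
Let $c\ge1$ and $0\le s\le c$, and put $a=c(p-1)-s$. Let $N$ be the number of monomials in $c+s$ variables that have all their exponents less than $p$ and have degree at most $sp+a/p$. Then
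$$
w(cp)\ge q^aN .
$$
\end{proposition}

\begin{proof}
Let $\mu$ be a critical word on $\F^m$ with $m=cp$, and let $\sigma=1$. Let $U$ be the set of monomials described in the statement, taken in the $c+s$ variables $X_{a+1},\dots,X_m$.

The linear forms $\xi_1,\dots,\xi_a,X_{a+1},\dots,X_m$ are linearly independent over $K$. They are therefore a system of coordinates for $K[X]$, and their $p^{\rm th}$ powers generate the ideal $(X_1^p,\dots,X_m^p)$. By Lemma~\ref{lem:algebras}~(ii), the elements $\Xi_a^{p-1}u$ with $u\in U$ are linearly independent in $A_p$.

For $Q\ge p^2$ and $u\in U$, we have
$$
D_Q-a(Q-1)=c(p-1)Q-aQ+a=sQ+a\ge p\deg u .
$$
So Lemma~\ref{lem:descent} applies for $Q=p^2,\dots,q$ in turn, in each degree separately. It shows that the elements $\Xi_a^{q-1}u$ with $u\in U$ are linearly independent in $A_q$. Since $\xi_i^q=0$ in $A_q$, Lemma~\ref{lem:free} gives $\dim A_q\ge q^aN$. The result follows from Lemma~\ref{lem:algebras}~(iii).
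\end{proof}

In characteristic $2$ we do better by taking $\sigma=2$ and using more of the forms $\xi_i$ in the algebra $A_4$.

\begin{proposition}\label{pro:even}
If $p=2$, then for every positive integer $j$,
$$
w(12j)\ge\Bigl(\frac q2\Bigr)^{6j}\binom{12j}{4j}\binom{2j}{j}.
$$
\end{proposition}

\begin{proof}
Let $\mu$ be a critical word on $\F^m$ with $m=12j$, and let $\sigma=2$. Note that $D_Q=6jQ$. Let $U$ be the set of squarefree monomials of degree $4j$. It is linearly independent in $A_2$ by Lemma~\ref{lem:algebras}~(ii).

Condition \eqref{eq:room} holds for $Q=4$, $a=8j$ and $k=4j$, since $D_4-2a=8j$. Hence the elements $\Xi_{8j}u$ with $u\in U$ are linearly independent in $A_4$. The forms $\xi_{6j+1},\dots,\xi_{8j}$ have square zero in $A_4$. Apply Lemma~\ref{lem:free} to these forms and to the elements $\Xi_{6j}u$. We find that the elements $\Xi_{6j}v$ are linearly independent in $A_4$, where $v$ runs over the forms
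$$
v=u\prod_{i\in J}\xi_i\qquad\text{with } u\in U,\quad J\subseteq\{6j+1,\dots,8j\},\quad |J|=j .
$$
There are $\binom{12j}{4j}\binom{2j}{j}$ such forms, and each has degree $6j$.

Next, take $a=k=6j$. Then $D_Q-a(Q-2)=12j=2k$ for every $Q$, so \eqref{eq:room} holds at each step. Applying Lemma~\ref{lem:descent} for each power $Q$ of $2$ with $4<Q\le q$, we see that the elements $\Xi_{6j}^{q/2-1}v$ are linearly independent in $A_q$. Since $\xi_i^{q/2}=0$ in $A_q$, the bound follows from Lemma~\ref{lem:free} and Lemma~\ref{lem:algebras}~(iii).
\end{proof}

We can now assemble the estimates announced in the Introduction.

\begin{theorem}\label{thm:main}
Let $q=p^r$ with $r\ge2$. Let $d+1=m\kappa+\rho$ with $0\le\rho<\kappa$, and let $n>m$. Then
$$
\bigl(\Lambda q^{p-1}\bigr)^{m/p}\le\sw(d,n)\le\bigl(\Lambda q^{p-1}\bigr)^{m/p+o(m)}
$$
as $m\to\infty$, uniformly in $n$, and the first inequality holds for every $m$. Moreover:
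\begin{enumerate}
\item[{\rm (i)}] $\displaystyle\max\Bigl\{2,\ \frac p{\e\ln q}\Bigr\}\le\Lambda\le\frac{p^p}{(p-1)^{p-1}}<\e\, p$.
\item[{\rm (ii)}] If $p=2$, then $9/4\le\Lambda\le3-3/q$.
\item[{\rm (iii)}] If $q=4$, then $w(m)=3^m$. Consequently,
$$
\sw(2m-1,n)=3^m\quad(m\ge1)\qquad\text{and}\qquad3^m\le\sw(2m,n)\le2\cdot3^m .
$$
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion follows from Theorem~\ref{thm:reduction} and \eqref{eq:Lambda}.

(i) By Theorem~\ref{thm:upper} and \eqref{eq:Lambda}, we have $\Lambda^c\le\binom{cp+1}{c+1}$ for all $c$. Letting $c\to\infty$ gives the upper bound.

For the lower bounds we use Proposition~\ref{pro:general} twice. First take $s=0$. Then $a/p\ge c/2$, so $N$ is at least the number of squarefree monomials of degree at most $c/2$ in $c$ variables. Hence $w(cp)\ge q^{c(p-1)}2^{c-1}$, and $\Lambda\ge2$.

Now take $s=\lceil c/\ln q\rceil$, which is at most $c$ because $\ln q>1$. Every monomial in $c$ of the variables with all exponents at most $p/\ln q$ is counted by $N$. So $N\ge(p/\ln q)^c$. Also $q^{-s}\ge q^{-1}\e^{-c}$. Therefore
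$$
w(cp)\ge q^{c(p-1)-1}\Bigl(\frac p{\e\ln q}\Bigr)^c ,
$$
and $\Lambda\ge p/(\e\ln q)$.

(ii) By Theorem~\ref{thm:upper}, we have $\Lambda q\le w(2)\le3(q-1)$. By Proposition~\ref{pro:even} and Stirling's formula,
$$
\Lambda q=\lim_{j\to\infty}w(12j)^{1/(6j)}\ge\frac q2\Bigl(\frac{27}4\Bigr)^{2/3}4^{1/6}=\frac{9q}4 .
$$

(iii) For $q=4$, part (ii) gives $\Lambda q=9$. Since the limit in \eqref{eq:Lambda} is an infimum, $w(m)\ge3^m$ for every $m$. Conversely, $w(m)\le w(1)^m\le3^m$ by \eqref{eq:w1}. Now apply Theorem~\ref{thm:reduction} with $\kappa=2$.
\end{proof}

\begin{corollary}\label{cor:gap}
For every non-prime $q$ there is $\varepsilon>0$ with the following property. For all sufficiently large $d$ and all $n>(d+1)/\kappa$, the spanning weight of $\RM(d,n)^\perp$ is at least $(1+\varepsilon)^d$ times its minimum distance. The same lower bound holds for the number of queries made by any test for $\RM(d,n)$.
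\end{corollary}

\begin{proof}
Put $\Lambda_0:=q^{(p-1)/(q-1)}$. By Proposition~\ref{pro:basics}~(ii), the minimum distance is at most $q\cdot q^{(d+1)/(q-1)}$. This is $(\Lambda_0q^{p-1})^{m/p}$ up to a factor depending only on $q$. Since $x^{1/(x-1)}$ is decreasing for $x>1$, and since $q\ge p^2$ and $p^2<2^{p+1}$, we have
$$
\Lambda_0\le p^{2/(p+1)}<2\le\Lambda .
$$
Thus $w(m)$ exceeds the minimum distance by a factor exponential in $d$. The two assertions follow from Theorem~\ref{thm:reduction} and Corollary~\ref{cor:test}.
\end{proof}

By Lemma~\ref{lem:poly}, the case $q=4$ can also be read as a bound on the number of zeros of a polynomial. The bound is attained by $X_1\cdots X_m$.

\begin{corollary}\label{cor:zeros}
A polynomial of degree $m$ in $\mathbb F_4[X_1,\dots,X_m]$ in which the monomial $X_1\cdots X_m$ occurs has at most $4^m-3^m$ zeros in $\mathbb F_4^m$.
\end{corollary}

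\begin{remark}\label{rem:open}
Corollary~\ref{cor:gap} settles the comparison with the minimum distance for all fields, but among non-prime fields we know $\Lambda(q)$ exactly only for $q=4$. For instance, we obtain $9/4\le\Lambda(8)\le21/8$. It seems possible that $\Lambda(q)=3-3/q$ for all even $q\ge4$, in which case the construction of Ron-Zewi and Sudan would have the optimal growth rate in characteristic $2$. For odd $p$, the bounds in Theorem~\ref{thm:main}~(i) differ by a factor of at most $\e^2\ln q$. In particular, $\Lambda(p^r)=p^{1+o(1)}$ for fixed $r\ge2$ and $p\to\infty$. We do not know whether the factor $\ln q$ can be removed.
\end{remark}

\end{document}
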